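# Concatenation trees for every shift register, and universal cycles with constant delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawada, Sears, Trautrim and Williams showed that certain universal cycles joined from the pure cycling register are concatenations of that register's cycles. We prove a concatenation theorem for every nonsingular register, every joining tree and every joining order, and show that its block length is optimal. We also give a general method for generating such sequences in linear space and, for trees of linear height, in worst-case constant time per symbol. The applications include concatenation formulas for the prefer-same and prefer-opposite sequences, constant-time generation of the Grandpa sequence, and a 2026 conjecture of Campbell, Janik-Jones and Sawada.

## 1. Introduction

Fix $n\ge2$ and a finite alphabet $\Sigma$. A *register* is a permutation $F$ of a set $S\subseteq\Sigma^n$ of *states* that has the form
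$$F(a_1\cdots a_n)=a_2\cdots a_n\,f(a_1\cdots a_n).$$
Every nonsingular feedback shift register is a register, and so is every family of disjoint universal cycles.

Let $\lambda(s)$ be the last letter of $s$. Reading $\lambda$ once around a cycle $C$ of $F$, from any starting point, gives a *cycle word* of $C$. A *cycle-joining tree* is a tree on the cycles of $F$ whose edges are *conjugate pairs*, that is, pairs of states differing only in their first letter. Exchanging the successors of each pair, in some order, produces a universal cycle $U$ for $S$. We say that $U$ is *joined from* $F$.

The standard registers are the following.

| Register | Feedback $f$ |
|---|---|
| Pure cycling (PCR) | $a_1$ |
| Complementing cycling (CCR) | $1\oplus a_1$ |
| Pure and complementing summing (PSR, CSR) | $a_1\oplus\dots\oplus a_n$ and its complement |
| Pure run-length (PRR) | $a_1\oplus a_2\oplus a_n$ |
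| Missing symbol (MSR), weight $w$ | $w-\sum a_i$ |

A *necklace* is a word that is lexicographically least among its rotations. A *Lyndon word* is a primitive necklace. We write $\rho(x)$ for the primitive root of $x$.

### Previous results

The main theorem of [1] assumes that $F$ is the PCR, that the tree has the "Chain Property", and that the joins follow one of two rules, called $\uparrow$ and $\downarrow$. It concludes that $U$ is a concatenation of cycle words in right–current–left (RCL) order.

Under a hypothesis on computing children and a hypothesis on the number of periodic nodes, this gives amortized constant time per symbol. The applications to shorthand permutations, weak orders and orientable sequences [1,3] use $O(n^2)$ space.

The paper [1] leaves open:

- an extension to the CCR, PSR, CSR and PRR;
- concatenation constructions for the prefer-same and prefer-opposite sequences, for which the best known algorithms take $O(n)$ time per bit [5];
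- amortized constant time for the Grandpa sequence.

The recent amortized constant-time results for the Grandmama sequence and its bounded-weight version [2,4] also concern the PCR. Conjecture 8 of [2] asks for an MSR analogue, and its authors suggest that a generalization of [1] to other feedback functions would prove it. Outside the PCR, the concatenation results I know concern particular constructions, such as [6,7,8].

### New results

**Theorem 1.** Let $U$ be joined from any register, along any tree, in any order. For each cycle $C$, choose any integers $\ell_1,\dots,\ell_r\in[1,n]$ with sum $|C|$. Then each $C$ has a cycle word $u_1\cdots u_r$ with $|u_i|=\ell_i$ such that $U$ is the concatenation of all these blocks, each used once, in an explicit depth-first order.

Thus a cycle of length at most $n$ appears whole. This includes the theorem of [1]. Each of the other registers in the table needs at most two blocks per cycle.

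Theorem 1 is sharp. In particular, the literal extension of [1] fails for all four registers proposed there.

**Theorem 2.**

(a) For every $p>n$, some joining has a cycle of length $p$ that cannot be cut into fewer than $\lceil p/n\rceil$ factors of $U$.

(b) For each of the CCR, PSR, CSR and PRR, and all large $n$, there are a de Bruijn sequence joined from the register and a cycle none of whose cycle words occurs in that sequence.

For algorithms we use the word RAM and count space in words. A *scan* from a state $s$ returns the letters that follow $s$ in $U$, up to and including the first that disagrees with $f$, but at most $n$ letters. A register is *fast* if $f$ can be maintained in worst-case constant time as letters are shifted in. All registers in the table are fast.

**Theorem 3.** Let $U$ be joined from any register, and suppose a scan takes $O(n)$ time and space.

(a) From any state, $U$ can be generated in $O(|S|+n)$ time and $O(n)$ space.

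(b) Suppose also that the register is fast and that a bound $H$ on the height of the tree is given. Then $U$ can be generated in **worst-case** $O(1)$ time per symbol and $O(n+H)$ space, after $O(n(H+1))$ preprocessing.

There is no hypothesis on periodic cycles, and in (a) none on the height. The scan must take $O(n)$ time however many children a cycle has, whereas [1] allows $O(n)$ per child. Lemma 4 supplies such scans for a broad class of rules.

We obtain the following bounds. Each row refers to the particular sequence constructed in the cited paper, and every new bound uses $O(n)$ space.

| Sequence | Previous time per symbol | New time per symbol |
|---|---|---|
| Grandpa [1] | $O(n)$ | worst-case $O(1)$ |
| Prefer-same, prefer-opposite [5] | $O(n)$ | worst-case $O(1)$ |
| Bounded-weight MSR sequence [2] | amortized $O(1)$ conjectured | worst-case $O(1)$ |
| Weak orders [1] | amortized $O(1)$ in $O(n^2)$ space | worst-case $O(1)$ |
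| Shorthand permutations, orientable sequences [1,3] | amortized $O(1)$ in $O(n^2)$ space | amortized $O(1)$ |

Theorems 4 and 5 give explicit concatenation formulas for the MSR sequence and the two greedy sequences.

## 2. Junctions and tours

Exchanging two successors composes the current register with a transposition. So $U$ is the single cycle of a register $G=F\circ\pi$, where $\pi$ is a product of the transpositions of the conjugate pairs.

The pairs form a tree on the cycles. They therefore form a forest on $S$ in which each component meets each cycle at most once. The transpositions of a component, multiplied in any order, permute it cyclically, because each factor merges two orbits.

Call the nontrivial orbits of $\pi$ *junctions*. The states of a junction share their last $n-1$ letters, which form its *label*. A state $s$ lies in a junction exactly when $G(s)\ne F(s)$.

Root the tree at a cycle $R$ and fix any $e_R\in R$. For $C\ne R$, let $e_C$ be the state of $C$ in the pair leading towards the root. Each junction has a *top* state, the one whose cycle is nearest the root. The non-top junction states are exactly the $e_C$ with $C\ne R$.

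If $s$ is the top of the junction $s,\pi s,\dots,\pi^ks$, call the cycles of $\pi s,\dots,\pi^ks$, in this order, the *children at $s$*. This defines a rooted tree no higher than the original one. "Child" and "descendant" will refer to this tree.

Define the *tour* of $C$ recursively: for $i=0,\dots,|C|-1$, list the tours of the children at $F^ie_C$, and then the state $F^{i+1}e_C$.

**Lemma 1.** The tour of $R$ is $Ge_R,G^2e_R,\dots,e_R$. In particular, the states of a cycle and its descendants form an interval of $U$.

*Proof.* The tour of a non-root cycle $D$ starts with $Fe_D$ and ends with $e_D$. If $D_1,\dots,D_k$ are the children at $s$, then
$$Gs=Fe_{D_1},\qquad Ge_{D_i}=Fe_{D_{i+1}}\ (i<k),\qquad Ge_{D_k}=Fs.$$
Outside junctions, $G=F$. These are exactly the steps of the tour. ∎

## 3. The concatenation theorem

The idea is to let the printed output lag behind the tour. If at most $n-1$ letters are unprinted at a junction, they form a suffix of its label, so all cycles at that junction agree on them.

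**Lemma 2.** Let $\lambda$ be any labelling of the states by letters. Suppose words $P(s)$ and $B(s)$ satisfy
$$P(F^{-1}s)\,\lambda(s)=B(s)\,P(s)\qquad(s\in S),\tag{1}$$
and $P$ is constant on each junction. Then, along any cycle of $F$ or of $G$, the concatenation of the $B(s)$ is a rotation of the concatenation of the $\lambda(s)$.

*Proof.* Since $G^{-1}=\pi^{-1}F^{-1}$, we have $P(G^{-1}s)=P(F^{-1}s)$. So (1) also holds with $G$ in place of $F$. Along a cycle $s_1,\dots,s_p$ of either permutation, it telescopes to
$$P(s_p)\,\lambda(s_1)\cdots\lambda(s_p)=B(s_1)\cdots B(s_p)\,P(s_p).$$
A word equation $PX=YP$ implies that $Y$ is a rotation of $X$. ∎

Now let $\lambda$ be the last letter again. A *lag function* is a map $h:S\to\mathbb Z_{\ge0}$ such that

- $b(s):=h(F^{-1}s)+1-h(s)\ge0$ for all $s$;
- on each junction, $h$ is constant and at most $n-1$.

Given $h$, let $P(s)$ be the last $h(s)$ letters of the left-infinite word $\cdots\lambda(F^{-1}s)\lambda(s)$. Then (1) defines a block $B(s)$ of length $b(s)$. The infinite word ends with $s$, so on a junction $P(s)$ is a fixed suffix of the label. Hence Lemma 2 applies to every lag function.

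**Proof of Theorem 1.** We construct a lag function with values in $[0,n-1]$, from the root down. Choose $h(e_R)$ arbitrarily in this range.

Suppose $c=h(e_C)$ is known. Split $Fe_C,\dots,F^{|C|}e_C$ into consecutive arcs of lengths $\ell_1,\dots,\ell_r$. For each $i$, choose an interval $I_i$ of $\ell_i$ integers with
$$c\in I_i\subseteq[0,n-1].$$
Along the $i$th arc, let $h$ run upwards cyclically through $I_i$, starting just after $c$ and ending at $c$. Then $b=\ell_i$ at the state with lag $\min I_i$, and $b=0$ on the rest of the arc. For every child $D$ at a state $s\in C$, set $h(e_D)=h(s)$ and continue.

This is a lag function. By Lemma 2 for $F$, the nonempty blocks of $C$, which have lengths $\ell_1,\dots,\ell_r$, concatenate to a cycle word of $C$. By Lemma 2 for $G$, all the blocks in tour order concatenate to $U$. ∎

**Recovering the theorem of [1].** With one block per cycle, a tour lists the children with lag above $c$, then the block, then the children with lag below $c$. Both groups are in increasing order of lag. This is RCL order.

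For a PCR node with label $a_1\cdots a_n$, let $c+1$ be its change index, and let $I_1$ be its acceptable range shifted down by one. The state with lag $i$ is $a_{i+1}\cdots a_na_1\cdots a_i$, and the block is $\rho(a_1\cdots a_n)$. The junctions are the chains of [1]. The rule $\uparrow$ tours the rest of a chain after the current node, as a last left-child. The rule $\downarrow$ tours it before, as a first right-child.

**The other standard registers.** CCR sequences satisfy $a_{i+n}=\bar a_i$. In a PRR sequence, $a_i\oplus a_{i+n-1}$ is constant. So for both registers every cycle word has the form $u$ or $u\bar u$ with $|u|\le n$, and $U$ is a concatenation of such blocks $u$ and $\bar u$.

Cycle lengths of the PSR, CSR and MSR divide $n+1$. Only cycles of length $n+1$ need to be split, and the two block lengths can be prescribed.

Lag functions also characterize when long cycles can be kept whole.

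**Proposition.** If some lag function has exactly one state with $b>0$ in each cycle, then $U$ is a concatenation of cycle words, one per cycle. The converse holds whenever all cycles have length at least $n$.

*Proof.* The first statement follows from Lemma 2.

For the converse, locate each state at the position of its last letter in $U$. Let $h(s)$ be the distance back to the latest end of a block, with $h(s)=0$ at a block end. The state ending a block lies within that block, so it belongs to the block's cycle.

Hence the blocks ending in the tour of a non-root cycle $D$ are exactly those of $D$ and its descendants. Their total length equals the length of that tour. So $h$ has the same value just before the tour and at its end, that is, $h(\pi^{-1}e_D)=h(e_D)$. Thus $h$ is constant on junctions.

If $h(s)\ge n$, then $s$ and $Gs$ lie within one block, so $Gs=Fs$ and $s$ is in no junction. Finally, $b(s)=h(G^{-1}s)+1-h(s)$ is positive at block ends and zero elsewhere. ∎

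**Proof of Theorem 2.** If a factor of length $\ell>n$ of a cycle word of $C$ occurs in $U$, then $G=F$ on $\ell-n$ consecutive states of $C$. We place junctions so as to prevent this.

(a) Let the cycle word of $C$ consist of $p$ distinct letters, and let $\diamond$ be a new letter. For each cyclic factor $v$ of length $n-1$, attach the cycle with word $v\diamond$ at label $v$. Every state of $C$ is now in a junction, so no block of $C$ can be longer than $n$.

(b) The *derivative* of a binary word lists the sums modulo 2 of its adjacent bits. Define a word $\varphi(s)$ of length $m$, and a word $u_0$, as follows.

| Register | $\varphi(s)$ | $m$ | $u_0$ |
|---|---|---|---|
| PSR, CSR | $s\,f(s)$ | $n+1$ | $10^{m-2}1$ |
| CCR | derivative of $s\,f(s)$ | $n$ | $10^{m-2}1$ |
| PRR | derivative of $s$ | $n-1$ | $10^{m-1}$ |

Applying $F$ rotates $\varphi(s)$, and passing to the conjugate state adds $u_0$ modulo 2. The image of $\varphi$ contains all words of even weight for the PSR, and all words of odd weight in the other cases.

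Choose $g=\varphi(s)$ of that parity such that the $m+1$ words $g+u$, where $u$ is zero or a rotation of $u_0$, are primitive and lie in distinct rotation classes. This is possible for large $m$. Indeed, for a nontrivial rotation $\sigma$, each equation $\sigma(g+u)=g+u'$ has at most $2^{m/2}$ solutions, and $m(m+1)^22^{m/2}<2^{m-1}$.

Let $C$ be the cycle of $s$.

- For the PSR and CSR, $|C|=m$. Use the conjugate pairs at all states of $C$.
- For the CCR and PRR, $F^ms=\bar s$ and $|C|=2m$. Use the pairs at $s$, $F^2s$ and $F^{m+1}s$. At most $m-2<2m-n$ consecutive states of $C$ then avoid junctions.

In each case the chosen pairs lead to distinct other cycles, so they form a star. The graph of all cycles and conjugate pairs is connected, since the de Bruijn graph is. Extend the star to a spanning tree. No cycle word of $C$ occurs in the resulting sequence. ∎

## 4. Linear space and constant delay

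### Junctions are always sparse

**Lemma 3.** Every joining has at most $12|S|/n$ junction states. If the height is at most $H$, then any $L$ consecutive states of $U$ include at most $12L/n+4H+5$ junction states.

*Proof.* Call a cycle *short* if its length is at most $n/3$. Suppose two states at distance at most $n/3$ in $U$ lie on short cycles of lengths $p$ and $q$. They overlap in a word of length at least $2n/3\ge p+q$ that has periods $p$ and $q$. By the Fine–Wilf theorem [11], this word has period $\gcd(p,q)$. It contains a full period of each cycle, so the two cycles coincide.

Hence $L$ consecutive states meet at most $3L/n+1$ short cycles. In particular, the total number of cycles is $\nu\le6|S|/n+1$. There are at most $2(\nu-1)$ junction states, which proves the first claim.

By the first claim, we may remove full periods and assume $L<|S|$. If a cycle meets the window of $L$ states but is not contained in it, then its tour contains an endpoint of the window. There are at most $2H+1$ such cycles. At most $3L/n$ cycles that are not short are contained in the window. So the window meets $K\le6L/n+2H+2$ cycles.

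Every junction state in the window, except possibly the window's last state, equals $e_D$ or $\pi^{-1}e_D$ for a non-root cycle $D$ that meets the window. So there are at most $2K+1$ of them. ∎

**Proof of Theorem 3.** (a) Scan repeatedly, keeping only the current and initial states. Each scan either produces $n$ letters or ends with a step out of a junction state. By Lemma 3, at most $13|S|/n+1$ scans are needed. Linear-time string matching after each scan detects the return to the initial state.

(b) We use an output queue, a standard device in enumeration [14], but store a whole scan in $O(1)$ words.

A *producer* runs the algorithm of (a) indefinitely. For each scan it records the length, the last letter, and the position of the first return to the initial state, if any. A *consumer* reconstructs the other letters using $f$, in constant time each, and stops at the first return. Let each record cost the producer at most $an$ operations.

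By Lemma 3, at most $13L/n+4H+6$ scans begin within any $L$ consecutive letters. First fill a queue of capacity $Q=4H+14$. Then, in each round, run the producer for $13a$ operations, pausing it only if the queue is full, and let the consumer output one letter.

Suppose the consumer finds the queue empty in round $t+L$, where $t$ is the last round in which the queue was full. After round $t$ the producer never paused, so it added more than $13L/n-1$ records. More than $13L/n+4H+13$ records were therefore available.

The consumer's requests in rounds $t,\dots,t+L$, including the failed one, number at most
$$13(L+1)/n+4H+6<13L/n+4H+13.$$
This is a contradiction. The space and preprocessing bounds follow from the size of the queue. ∎

### Linear-time scans

We use the following theorem of Kociumaka [10]. A text of length $L$ over an integer alphabet of size $L^{O(1)}$ can be preprocessed deterministically in $O(L)$ time and space, so that the least nonempty suffix of any concatenation of $k$ factors of the text can be found in $O(k^2)$ time.

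This also finds least rotations. If $\top$ exceeds all letters, then the least suffix of $vv\top$ begins at the leftmost least rotation of $v$.

Suppose $|\Sigma|=O(n)$. A *piece* of a state $s$ is a single letter, or a factor of one of the following: $s$, its reversal, $0^n$, $1^n$, or (in the binary case) the derivative of $s$ or the complement of that derivative.

A *query* concerns concatenations of $O(1)$ pieces. It asks for a letter, a sum of letters, a longest common prefix or suffix, a least suffix, or a least rotation. Call $G$ *local* if $\lambda(Gs)$ can be computed with $O(1)$ queries and arithmetic operations.

**Lemma 4.** If $F$ is fast and $G$ is local, then a scan takes $O(n)$ time and space.

*Proof.* Extend $s$ by $n$ letters using $f$, obtaining a word $X$. Each of $s,Fs,\dots,F^{n-1}s$ is a factor of $X$. So all their pieces are factors of one text of length $O(n)$, built from $X$, its reversal and derivatives, $0^n$, $1^n$, the alphabet and $\top$.

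On this text build Kociumaka's structure, prefix sums, and the standard structures for longest common prefixes and suffixes (see [10, §2]). Every query now takes constant time. Evaluate the rule at $s,Fs,\dots$ until it first disagrees with $f$ or $n$ letters have been produced. ∎

### The sequences of [1]

**Grandpa.** The rule complements $a_1$ exactly when $0a_2\cdots a_n$ is a necklace. This rule is local and the height is $n$, so Theorem 3(b) applies. The same holds for the Granddaddy, Grandmama and Granny rules, each of which needs one necklace test and at most one run length.

**Orientable sequences.** The nodes are the binary necklaces smaller than the necklace of their reversal. The parent is the first node obtained by flipping the first 1, the last 1, or the last 0.

Testing whether a word belongs to a node, and finding that node's parent pair, takes $O(1)$ queries. Doing this for $s$ and for its conjugate decides whether $s$ is in a junction. So the rule is local, and Theorem 3(a) applies.

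**Shorthand permutations.** All junctions have two states [1]. If $z$ is the missing symbol, the parent rule of [1] allows only two candidate children: write $z$ in place of $z-1$, or in place of the largest symbol of the alphabet. The parent and both candidates can be checked in $O(n)$ time, so Theorem 3(a) applies.

**Weak orders.** All junctions have two states, and the height is $O(n)$ [1]. Call a letter *tied* if it is repeated and is not 1. If a necklace has no tied letter, the parent rule changes its least letter above 1 to 1. Otherwise it changes the last occurrence of a tied letter, say $y'$ with multiplicity $k$, to $y'+k-1$.

The parent pair is found in $O(n)$ time. Inverting the rule shows that a state $yv$ has a child in exactly two cases.

- The letter $y$ is 1, it is repeated, and no letter is tied. The child replaces $y$ by the number of 1s.
- The letter $y>1$ is unrepeated, the next smaller letter $y'$ that occurs exceeds 1, and no tied letter of $vy'$ precedes the start of its leftmost least rotation. The child replaces $y$ by $y'$.

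In $O(n)$ time, tabulate multiplicities, next smaller letters, positions of unrepeated letters, and the next tied position after each position. With the structure of Lemma 4, each test then takes constant time. Theorem 3(b) applies.

## 5. The conjecture of Campbell, Janik-Jones and Sawada

We state the MSR construction of [2] in full and prove the result for it as stated here.

Let $w\ge1$ and $m=n+1$. Let $S$ be the set of words of length $n$ over $\{0,\dots,w\}$ with sum at most $w$. The MSR cycles correspond to the necklaces of length $m$ and sum $w$.

The root is $0^nw$. If another necklace $\alpha=a_1\cdots a_m$ has its first nonzero letter at position $j$, it is joined to
$$\alpha'=0^{j-1}(a_j-1)(a_{j+1}+1)a_{j+2}\cdots a_m$$
at the label $a_{j+2}\cdots a_m0^{j-1}$. Joins with a common label follow the rule $\uparrow$: each cycle passes to the next deeper one, and the deepest returns to the top. Call the resulting universal cycle $V$.

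**Theorem 4.** $V$ is the concatenation of the primitive roots of the necklaces of length $n+1$ and sum $w$, in reverse colexicographic order. It can be generated in worst-case $O(1)$ time per symbol and $O(n)$ space, after $O(n^2)$ preprocessing.

Conjecture 8 of [2] asserts this identity and amortized constant time.

*Proof.* We first check that $\alpha'$ is a necklace. Note that $a_m>0$. A proper suffix of $\alpha'$ that starts at a position at most $j$, or has length less than $j$, reaches a nonzero letter sooner than $\alpha'$ does. For any other proper suffix, the first $j$ letters form a word at least as large as the corresponding factor of $\alpha$. That factor is at least $a_1\cdots a_j$, which exceeds the first $j$ letters of $\alpha'$. So $\alpha'$ is a Lyndon word.

It follows that the children of $\alpha=0^{j-1}y\gamma$ with $y>0$, in the sense of Section 2, are
$$0^{j-2}\,x\,(y-x)\,\gamma\qquad(x=1,\dots,k),\tag{2}$$
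in this order, for some $k\ge0$. There are none if $j=1$.

Let $p=|\rho(\alpha)|$, so that $j\le p$. For $0\le i<p$, let $s_i$ be the state ending at position $i$ of the cyclic word $\alpha$, and put $h(s_i)=i$. Then $e_\alpha=s_{j-1}$, where for the root we make this choice. The children are attached at $s_{j-2}$.

Thus $h$ equals $j-2\le n-1$ on the whole junction (2), so $h$ is a lag function. The only nonempty block of $\alpha$ is $B(s_0)=\rho(\alpha)$, and it precedes the children in the tour. By Lemma 2, $V$ lists the primitive roots in preorder.

By induction, all descendants of $\alpha$ end in $\gamma$. So the $x$th child in (2) and all its descendants end in $(y-x)\gamma$, while $\alpha$ ends in $y\gamma$. Preorder is therefore reverse colexicographic order.

The index $j$ decreases from parent to child, so the height is at most $n$. To scan from $s$, compute the least rotation of $s\,f(s)$ and its period. Only $s_{j-2}$ and $s_{j-1}$ can lie in junctions. One necklace test at each determines the successor, by testing the first child or the next sibling in (2). This takes $O(n)$ comparisons [12], independently of $w$. Apply Theorem 3(b). ∎

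## 6. Prefer-same and prefer-opposite

Let $n\ge3$ and $m=n-1$. Both sequences start from a state $e$. They repeatedly append the preferred bit if it creates a new state, and the other bit otherwise [5].

- *Prefer-same* starts from the alternating word ending in 1 and prefers to repeat the last bit.
- *Prefer-opposite* starts from $0^n$ and prefers to change the last bit. As an exception, it appends 1 on first reaching $1^{n-1}$.

Let $\beta$ be the last bit of $e$. For a binary word $v$, let $\partial v$ record a 0 for each preferred transition in $v$ and a 1 for each other transition. Let $\chi(x)$ be the parity of the number of bit changes encoded by $x$. So $\chi$ counts 1s for prefer-same and 0s for prefer-opposite.

Call a necklace $N$ of length $m$ *odd* if $\chi(\rho(N))=1$, and *even* otherwise. Consider the necklaces
$$N=(01^r)^y1^z,\qquad r\ge0,\ y\ge2,\ z\ge1.\tag{3}$$
They are primitive. Call such an $N$ *special* if it is even and $\chi(01^r)=1$. In that case let $N^*=(01^r)^{y-1}1^z01^r$, which is a rotation of $N$.

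We define words $W_1(N)$, $W_2(N)$ and $W(N)$ recursively for all necklaces $N$ of length $m$. Let $M$ range over the words obtained by changing one bit in the final run of 1s of $N$ to 0, taking the positions from left to right.

- For $W_1(N)$, write $W(M)$ when $M$ is a necklace, and write $M$ when $M=K^*$ for a special $K$. Finish with $\rho(N)$.
- For $W_2(N)$, write $\rho(M)$ when $M$ is an even, non-special necklace. Finish with $\rho(N)$.
- Put $W(N)=W_1(N)W_2(N)$ if $N$ is odd, and $W(N)=W_1(N)$ if $N$ is even.
- For prefer-opposite and $N=01^{m-1}$, insert a single 1 between $W_1(N)$ and $W_2(N)$.

**Theorem 5.** For both sequences, the transitions read from the last bit of $e$ are encoded by $W(1^m)$. Both sequences can be generated in worst-case $O(1)$ time per bit and $O(n)$ space, after $O(n^2)$ preprocessing.

For example, when $n=5$ the formula gives:

- prefer-same: `0 0001 0 0001 0011 01 01 0111 0011 0111 1 1`;
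- prefer-opposite: `0 0 0001 0001 0011 01 01 0110 0111 1 0111 1`.

Sala, Sawada and Alhakim [5] discovered that both sequences are joined from the PRR, with a family of exceptional cycles. Rubin and Weiss [13] related the derivative of prefer-opposite to the classical greedy sequence. Steps 1–3 below derive the joining in the form we need, and Step 4 gives the new conclusions.

### Step 1: the base tree

Write each necklace $N\ne1^m$ as $A01^i$. Join it to its parent $N^+=A1^{i+1}$ at the label $\tau_N=1^iA$. Also put $\tau_{1^m}=1^{m-1}$.

We use two classical facts ([9]; see also [1]). First, $N^+$ is either $1^m$ or a Lyndon word. Second, this PCR joining gives the prefer-0 de Bruijn sequence of order $m$. That is, its tour from the root $1^m$ contains $x0$ before $x1$ for every $x\in\{0,1\}^{m-1}$.

If $N$ is even, then $\chi(N)=0$, so $\chi(N^+)=1$ and $N^+$ is odd.

**Lemma 5.** Suppose $N^+\ne1^m$, $x0$ is a rotation of $N$, and $x1$ is a rotation of $N^+$. Then either $x=\tau_N$, or $N$ has the form (3) and $x=x_N:=1^rA1^z$.

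*Proof.* Let $x1$ end at position $j$ of $N^+$. Changing that bit to 0 gives a rotation $N'$ of $N$. Put $a=|A|+1$. If $j<a$, then $N'<N$, which is impossible. If $j=a$, then $x=\tau_N$.

Otherwise $j=a+z$ with $z\ge1$, and
$$N=A01^{z+r},\qquad N'=A1^z01^r.$$
These words differ only at positions $a$ and $a+z$. A rotation of $N'$ starting outside $(a,a+z]$ exceeds the corresponding rotation of $N$, and hence exceeds $N$. Since $N$ starts with 0, the rotation of $N'$ equal to $N$ must start at $a+z$.

Therefore $01^rA=A01^r$, so $A$ is a power of the primitive word $01^r$. It is nonempty because $N^+\ne1^m$. ∎

### Step 2: the joining

The PRR rotates $\partial s$. Each $x\in\{0,1\}^{m-1}$ has two *lifts*, the words $v$ with $\partial v=x$. If $x$ has exactly $i$ leading 1s, call $v$ the *first* lift when $v_{i+1}=\beta$, and the *second* lift otherwise.

The *first* or *second pass* over $N$ consists of $|\rho(N)|$ consecutive PRR states above $N$, starting with the state that begins with the corresponding lift of $\tau_N$. If $N$ is odd, the two passes form one cycle. If $N$ is even, each pass is a cycle.

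Let $M$ be a child of $N=A01^i$. Its label $\tau_M$, and also $x_M$ when defined, has the form $1^{i-d-1}A01^d$ with $0\le d<i$. It is reached from $\tau_N$ by reading $01^d$, which leaves unchanged the bit at which $A0$ begins. So the first pass over $N$ meets the first lifts of these labels, and the second pass meets the second lifts. The same holds for the root, whose child has label $\tau_{1^m}$.

Now let $N$ have the form (3). The label $x_N$ is reached from $\tau_N$ by reading $1^z$ along $N^+$, or by reading $01^{r+z}$ along $N$. Comparing the last bits reached gives:

$(\ast)$ The first pass over $N$ meets the first lift of $x_N$ exactly when $\chi(01^r)=0$.

Place junctions at the following labels:

1. the first lift of $\tau_N$, for every $N\ne1^m$;
2. the second lift of $\tau_N$, for every even, non-special $N\ne1^m$;
3. the first lift of $x_N$, for every special $N$;
4. for prefer-opposite only, $1^{n-1}$.

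Using $(\ast)$ for item 3, each cycle above $N\ne1^m$ is attached exactly once to a cycle above $N^+$. Item 4 attaches the loop $1^n$ as a leaf between the two passes over $01^{m-1}$. We obtain a tree of height at most $n$, which we root with $e_R=e$.

The first pass over $N$ is interrupted by the tours of the first cycles of all its children, and by the second cycles of its special children. The second pass is interrupted by the second cycles of its other even children. All these second cycles are leaves, since an even necklace has only odd children.

It follows that the first-pass states occur in the order of the base tour. Also, for $N\ne1^m$, the first pass over $N$ ends before the second begins.

### Step 3: the tour is greedy

Let $v$ be a lift of $x$. We show that the preferred state leaving $v$, which lies above $x0$, precedes the other state, which lies above $x1$. The only exception will be the one prescribed for prefer-opposite.

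First let $x=1^{m-1}$. At the first lift, the tour begins with the preferred state. At the second lift, the other state is either $e$, which comes last (prefer-same), or $1^n$, which comes first as prescribed (prefer-opposite).

Now let $x\ne1^{m-1}$, and let $N$ be the necklace of $x0$. The first-pass copy of $x0$ precedes both copies of $x1$. So a violation at $v$ requires that the second-pass copy of $x0$ leaves $v$, and that a copy of $x1$ lies between the two copies of $x0$.

Both copies of $x0$ lie in the tour of a single cycle. This is the cycle above $N$ if $N$ is odd, and the cycle above $N^+$ if $N$ is even. Apart from the loop $1^n$, the necklaces of its proper descendants have more 0s than its own necklace. Since $x1$ has one 0 fewer than $N$, a violation forces $N$ to be even and $x1$ to be a rotation of $N^+$.

Lemma 5 leaves three cases.

- **$x=\tau_N$.** Then $v$ is the second lift. The second cycle above $N$ is toured immediately before the other state leaving $v$, or earlier if $N$ is special.
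- **$x=x_N$ and $\chi(01^r)=0$.** By $(\ast)$, $v$ is the second lift. The second pass over $N^+$ reaches $v$ after $\tau_N$, where the second cycle above $N$ has already been toured.
- **$x=x_N$ and $\chi(01^r)=1$.** Then $N$ is special and $v$ is the first lift. The second cycle above $N$ is entered at $v$ itself, by the preferred state.

No violation occurs, so the tour is the greedy sequence.

### Step 4: blocks and running time

Apply Lemma 2 with $\lambda(s)$ the last letter of $\partial s$. Above $1^m$, let $P$ be empty. Above any other $N$, put $p=|\rho(N)|$. If $\partial s$ is the rotation of $N$ ending at position $j$, where $m-p\le j<m$, let $P(s)$ be the first $j$ letters of $N$. On the second cycle of a special $N$, use $N^*$ in place of $N$.

At a junction above $\tau_N$, both values of $P$ equal $A$. This holds because the last 0 of $N$ lies in its last period, and because $N^+$ is primitive unless $A$ is empty. At a junction above $x_N$, both values equal $A1^z$. At the junction of item 4, both are empty.

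Equation (1) then gives exactly one nonempty block per pass, namely $\rho(N)$ or $N^*$. This block follows all excursions of types 1–3 made from that pass. The description of the tour in Step 2 is therefore precisely the recursion for $W$. Since $P(e)$ is empty, the telescoped identity in Lemma 2 gives $W(1^m)$ with no rotation.

Finally, items 1–4 can be tested with $O(1)$ queries.

- Counting the leading 1s of $\partial v$ identifies the lift and the only candidate $N=A01^i$.
- If $N$ is a necklace, its least suffix is $\rho(N)$, and a sum of letters gives its parity.
- A word $A01^i$ has the form (3) exactly when $A$ is nonempty, $i>r$ and $A01^r=01^rA$, where $r$ is the length of the run of 1s after its first 0.
- Item 3 asks whether $0\,\partial v$ is special and $v$ is the first lift.

So the rule is local. Lemma 4 and Theorem 3(b) complete the proof of Theorem 5. ∎
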